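# Nadel vanishing on weakly pseudoconvex spaces with positivity at one point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe proved Nadel vanishing on weakly pseudoconvex Kähler spaces for singular metrics whose curvature is strictly positive everywhere. We show that it suffices for the curvature to be semipositive everywhere and strictly positive near one point of each irreducible component. More generally, if the $k$-th non-pluripolar power of the curvature is nonzero on each component, the cohomology vanishes in degrees greater than $n-k$. We assume neither strict positivity at infinity nor holomorphic convexity. We also weaken the Kähler hypothesis to a bimeromorphic condition that is automatic for strictly positive metrics.

## 1. Introduction

### Notation

Let $X$ be a reduced, second countable complex space of pure dimension $n$. It is *weakly pseudoconvex* if it has a smooth plurisubharmonic (psh) exhaustion $\psi$. We write $X_c=\{\psi<c\}$ and $dd^c=i\partial\bar\partial$.

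A singular metric $h$ on a line bundle $L$, locally $h=e^{-u}$, is *semipositive* if its weights $u$ are psh on $X_{\rm reg}$, nowhere locally identically $-\infty$, and locally bounded above on $X$. Its curvature on $X_{\rm reg}$ is $T_h=dd^cu$. We call $h$ *strictly positive* if, in addition, $T_h$ dominates a Hermitian metric of $X$. The "singular positive" metrics of [W] are strictly positive.

The sheaf $\omega_X^{GR}(h)$ consists of the holomorphic $n$-forms $s$ on $X_{\rm reg}$ for which $i^{n^2}s\wedge\bar s\,e^{-u}$ is locally integrable on $X$. On a manifold it equals $K_X\otimes\mathcal I(h)$.

For a closed positive $(1,1)$-current $T$ on a manifold, we write $\langle T^k\rangle\ne0$ if, for some local potential $u$ and some $t$, the Bedford–Taylor product $(dd^c\max(u,-t))^k$ has nonzero mass on $\{u>-t\}$. This is the nonvanishing of the non-pluripolar product [BT, BEGZ], and it is unaffected by removing a nowhere dense analytic set.

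The condition holds whenever the absolutely continuous part of $T$ has rank at least $k$ on a set of positive measure. In particular, it holds if $T$ is smooth near one point and has rank at least $k$ there.

### Previously known results

The following results concern $H^q(X,\omega_X^{GR}(h)\otimes L)$, in several cases with a Nakano semipositive twist.

1. **Strict positivity everywhere.** On weakly pseudoconvex Kähler manifolds, vanishing for $q>0$ is due to Nakano for smooth metrics, and to Nadel and Demailly for singular ones [N, D82]. Watanabe [W, Theorems 1.4 and 6.4] extends this to Kähler spaces. Without a Kähler metric, he obtains vanishing for $q=1$, and for all $q>0$ on compact spaces and sublevel sets [W, Theorems 1.5 and 6.3].

2. **Strict positivity outside a compact set.** Takegoshi [T81] treats smooth semipositive metrics on weakly pseudoconvex Kähler manifolds that are positive outside a proper compact subset. The variants for curvature of lower rank that I know also impose their rank condition everywhere outside a compact set.

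3. **Compact or holomorphically convex spaces.** Here generic positivity suffices, by Grauert–Riemenschneider [GR] and Takegoshi [T85]. Singular versions are due to Cao [C] and Guan–Zhou [GZ] in the compact Kähler case, and to Matsumura [M] and Meng–Zhou [MZ] in relative and holomorphically convex settings.

In the third case the cohomology is Hausdorff, so approximate solutions of $\bar\partial u=f$ are enough. On weakly pseudoconvex Kähler manifolds the cohomology can be non-Hausdorff, as it is for certain toroidal groups. This is the main difficulty overcome here.

### The new results

Consider the following condition.

**(K)** Every relatively compact open set $U\subset X$ admits a proper modification $M\to U$ with $M$ a Kähler manifold.

It holds if $X$ is Kähler. It also holds if some line bundle on $X$ has a strictly positive singular metric (Lemma 6.1).

**Theorem A.** *Let $X$ be a weakly pseudoconvex space of pure dimension $n$ satisfying (K), and let $1\le k\le n$. Let $(L,h)$ be semipositive, with $\langle T_h^k\rangle\neq0$ on each connected component of $X_{\rm reg}$. Let $E$ be a vector bundle with a smooth metric that is Nakano semipositive on $X_{\rm reg}$. Then*
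$$H^q\big(X,\omega_X^{GR}(h)\otimes E\otimes L\big)=0\qquad\text{for all }q>n-k.$$
*For a given $q>n-k$, it suffices that $E$ be Demailly $m$-semipositive on $X_{\rm reg}$ with $m\ge\min(n-q+1,\operatorname{rk}E)$.*

**Corollary B.** *Let $X$ be weakly pseudoconvex of pure dimension, $h$ semipositive, and $E$ Nakano semipositive on $X_{\rm reg}$. The vanishing holds for every $q>0$ in each of the following cases.*

1. *$X$ is Kähler, and $h$ is strictly positive near one point of each irreducible component.*
2. *$h$ is strictly positive. No Kähler hypothesis is needed.*

**Corollary C.** *Let $M$ be a connected weakly pseudoconvex Kähler $n$-fold. If $L$ has a smooth semipositive metric whose curvature has rank at least $k$ at one point, then $H^q(M,K_M\otimes L)=0$ for $q>n-k$.*

Theorem A contains Theorems 1.4, 6.3 and 6.4 of [W]. The main advance is the removal of strict positivity. To my knowledge, Corollary C is new even for $k=n$. Corollary B(2) is a smaller step, since its cases $q\ge2$ also follow from [W, Theorem 6.3] by a Mittag-Leffler argument. I claim no novelty for compact $X$. These comparisons are from memory, as I could not search the literature.

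### Method

We solve a complex Hessian equation on a domain in $M\times\mathbb C$ to spread the positivity. This gives curvature lower bounds $\lambda_j>0$ with $\log\lambda_j$ bounded in $L^1$. Such weak bounds suffice because the gradient term of the Bochner formula makes the test forms almost holomorphic, so Jensen's inequality applies.

Redistributing curvature by a nonlinear equation is an idea of Demailly, developed in [DP, C]. The bounded weight in Lemma 4.1 is of Donnelly–Fefferman type. The use of logarithmic integrability goes back to Szegő, and the treatment of error terms follows [D82].

## 2. Tools

Let $\alpha$ be a real $(1,1)$-form on a Kähler manifold of dimension $N$ with Kähler form $\omega$. Write $\sigma_l(\alpha)$ for the $l$-th elementary symmetric function of its eigenvalues, with $\sigma_0=1$ and $\sigma_l=0$ for $l>N$.

Write $S_q(\alpha)$ for the sum of the $q$ smallest eigenvalues. This is the minimum trace over complex $q$-planes, so it does not decrease under restriction to a submanifold.

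We use the standard properties of the cone $\Gamma_l=\{\sigma_1,\dots,\sigma_l>0\}$. It is convex and contains the positive forms. Deleting one entry of a vector in $\Gamma_l$ gives a vector in $\Gamma_{l-1}$. For $\alpha\in\Gamma_l$ we have $\alpha^{l-1}\wedge\omega^{N-l}>0$ (ellipticity) and $\sigma_{l-1}\le\sigma_1^{l-1}$.

Besides Hironaka's theorems, the coherence of multiplier ideals and basic Bedford–Taylor theory, we quote four results.

**(Q1) Regularization** ([D92], [DP, Theorem 3.2]). Let $\varphi$ be quasi-psh on a Hermitian manifold $(M,\omega)$, with $dd^c\varphi\ge\gamma$ for a continuous form $\gamma$. On any open $U\Subset M$ there are quasi-psh functions $\varphi_j\downarrow\varphi$ with $dd^c\varphi_j\ge\gamma-\varepsilon_j\omega$, where $\varepsilon_j\downarrow0$. Each $\varphi_j$ is smooth off the zero set $Z_j$ of a coherent ideal. Locally,
$$\varphi_j=c_j\log\sum_a|g_a|^2+O(1),$$
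where $c_j>0$ and the $g_a$ generate that ideal.

This is usually stated for compact manifolds. The construction glues finitely many local approximations and applies unchanged on relatively compact open sets. It is used in that setting in [W, Theorem 6.3].

**(Q2) The Dirichlet problem** (Collins–Picard [CP, Theorem 1.1]). Let $\bar D$ be a compact connected Hermitian manifold with nonempty smooth boundary. Let $\beta\in\Gamma_l$ be a smooth form, not necessarily closed, and let $g>0$ be smooth on $\bar D$. Suppose a smooth function $\underline w$ vanishes on $\partial D$ and satisfies $\beta+dd^c\underline w\in\Gamma_l$ and $\sigma_l(\beta+dd^c\underline w)\ge g$. Then there is $w\in C^\infty(\bar D)$ with
$$\beta+dd^cw\in\Gamma_l,\qquad \sigma_l(\beta+dd^cw)=g,\qquad w|_{\partial D}=0.$$

**(Q3) The basic inequality** ([H], [S]). Let $\Omega'$ be a relatively compact, smoothly bounded, pseudoconvex open set in a Kähler $n$-fold. Let $F$ be a holomorphic bundle with a metric smooth on $\overline{\Omega'}$. Every $F$-valued $(n,q)$-form $v\in\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$, $q\geq1$, satisfies
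$$\|\nabla''v\|^2+\int_{\Omega'}\langle[i\Theta_F,\Lambda]v,v\rangle\le\|\bar\partial v\|^2+\|\bar\partial^*v\|^2 .$$
Here the Kähler metric identifies $v$ with a section of the holomorphic bundle $V=K\otimes\Lambda^qT^{1,0}\otimes F$, and $\nabla''$ is the $\bar\partial$-operator of $V$. In particular, $\nabla''$ does not depend on the metric of $F$.

On $(n,q)$-forms we have $[\alpha,\Lambda]\ge S_q(\alpha)$. Also $[i\Theta_E,\Lambda]\ge0$ under either hypothesis on $E$ in Theorem A [DB, Chapter VII].

**(Q4) Hörmander–Demailly** [D82]. On a Stein $n$-fold with Kähler form $\omega$, let $u$ be psh with $dd^cu\ge\omega$. Every closed $(n,p)$-form $f\in L^2(e^{-u})$, $p\ge1$, equals $\bar\partial y$ for some $y$ with $\int|y|^2e^{-u}\le\int|f|^2e^{-u}$. Moreover, on any manifold, an equation $\bar\partial y=f$ between $L^2_{\rm loc}$ forms extends across nowhere dense analytic sets.

**Lemma 2.1.**

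(i) *If $\alpha\in\Gamma_l$ and $N-l+1\le q\le N$, then $S_q(\alpha)\ge\sigma_l(\alpha)/\sigma_1(\alpha)^{l-1}$.*

(ii) *Let $\beta$ be smooth and closed on an open subset $O$ of a Kähler manifold. Let $w,z\in C^\infty(O)$ be such that $\alpha_w=\beta+dd^cw$ and $\alpha_z=\beta+dd^cz$ lie in $\Gamma_l$. If $G=\{w<z\}\Subset O$, then $\int_G\sigma_l(\alpha_z)\le\int_G\sigma_l(\alpha_w)$.*

*Proof.* (i) For $l\ge2$, delete one eigenvalue and denote the symmetric functions of the others by $\sigma'_i$. Newton's inequality gives
$$\sigma_{l-1}\sigma'_{l-1}-\sigma_l\sigma'_{l-2}=(\sigma'_{l-1})^2-\sigma'_l\sigma'_{l-2}\ge0 .$$
Thus $\sigma_l/\sigma_{l-1}\le\sigma'_{l-1}/\sigma'_{l-2}$. Deleting the $l-1$ largest eigenvalues in turn gives $0<\sigma_l/\sigma_{l-1}\le S_{N-l+1}$. The deleted eigenvalues are therefore positive, so $S_q\ge S_{N-l+1}$. Now use $\sigma_{l-1}\le\sigma_1^{l-1}$.

(ii) The form $P=l\int_0^1(s\alpha_w+(1-s)\alpha_z)^{l-1}\wedge\omega^{N-l}\,ds$ is closed and positive. Let $\xi$ be smooth, nondecreasing and zero on $(-\infty,0]$. By Stokes' theorem,
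$$\int\xi(z-w)\,(\alpha_w^l-\alpha_z^l)\wedge\omega^{N-l}=\int\xi'(z-w)\,i\partial(z-w)\wedge\bar\partial(z-w)\wedge P\ge0 .$$
Let $\xi$ increase to $\mathbf 1_{(0,\infty)}$. ∎

## 3. Spreading the positivity

In Sections 3 and 4, $(M,\omega)$ is a connected Kähler $n$-fold with a smooth psh exhaustion $\psi$, and $L,h,E,k$ are as in Theorem A. Fix $q$ with $n-k+1\le q\le n$, and a nonempty sublevel set $\Omega=M_c$.

Write $h=h_0e^{-\varphi}$, where $h_0$ is smooth with curvature $\theta$. Thus $T=\theta+dd^c\varphi\ge0$ and $\langle T^k\rangle\ne0$.

**Proposition 3.1.** *There are a constant $C$ and smooth functions $\phi_j,e_j,w_j$ near $\bar\Omega$ with the following properties.*

(a) *$\varphi\le\phi_j\le C$ and $0\le e_j\le C$. Moreover $\phi_j\to\varphi$ and $e_j\to0$ almost everywhere.*

(b) *$\beta_j:=\theta+dd^c\phi_j+e_j\omega>0$.*

(c) *$w_j\le0$, $s_j:=S_q(\beta_j+dd^cw_j)>0$, and*
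$$\int_\Omega\big(|w_j|+\log^+(1/s_j)\big)\le C .$$

*Proof.* **Step 1: the domain.** Choose a small coordinate ball $B_0\Subset M$ on which $\langle T^k\rangle\ne0$. Give $M\times\mathbb C$ the Kähler form $\omega+dd^c|\zeta|^2$, and let $\mathbb D$ be the unit disc.

Since $M$ is connected, we can choose a large regular value $c_0$ of $\psi+|\zeta|^2$ such that one component $D$ of
$$\{\rho<0\},\qquad \rho=\psi+|\zeta|^2-c_0,$$
contains $(\bar\Omega\cup\bar B_0)\times\bar{\mathbb D}$. Then $\bar D$ is compact with nonempty smooth boundary. Put $\rho_0=\max_{\bar D}|\rho|$.

For a form $\beta$ pulled back from $M$ and a constant $a$, we have
$$\sigma_{k+1}(\beta+a\,dd^c|\zeta|^2)=\sigma_{k+1}(\beta)+a\,\sigma_k(\beta).\tag{1}$$

**Step 2: approximation.** Apply (Q1) on a relatively compact neighbourhood of the projection of $\bar D$. After subtracting a constant from $\varphi$ and all $\varphi_j$, we may assume there that
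$$\varphi_j\le0,\qquad 0<\varepsilon_j\le1,\qquad -C_0\omega\le\theta\le C_0\omega,$$
$$T_j:=\theta+dd^c\varphi_j+2\varepsilon_j\omega\ge\varepsilon_j\omega .$$

The functions $\sigma_l(T_j)$, defined off $Z_j$, are locally integrable across $Z_j$. Indeed, on a principalization of the ideal, the pullback of $T_j$ is a divisor plus a positive current with locally bounded potentials. The Chern–Levine–Nirenberg inequality applies to the latter.

We claim that there are $t_0,m_0>0$ such that, after discarding finitely many $j$,
$$\int_{Y_j}\sigma_k(T_j)\ge m_0,\qquad Y_j:=(B_0\cap\{\varphi_j>-t_0\})\times\mathbb D.\tag{2}$$

To see this, let $u$ be a potential of $T$ near $\bar B_0$, and let $\varpi\ge0$ be a potential of $\omega$. Then $u_j=u-\varphi+\varphi_j+2\varepsilon_j\varpi$ is a potential of $T_j$, where $u-\varphi$ is smooth, and $u_j\downarrow u$. Put $U=\max(u+t,0)$ and $U_j=\max(u_j+t,0)$.

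For suitable $t$, the measure $U(dd^cU)^k\wedge\omega^{n-k}$ has positive mass on $B_0$. By Bedford–Taylor monotone convergence, it is the weak limit of
$$U_j(dd^cU_j)^k\wedge\omega^{n-k}=\mathbf 1_{\{u_j>-t\}}\,U_j\,T_j^k\wedge\omega^{n-k}.$$
The functions $U_j$ and $u_j-\varphi_j$ are uniformly bounded on $B_0$, so (2) follows.

**Step 3: the Dirichlet problem.** Put $\delta=m_0/(3\operatorname{Vol}D)$, which is independent of $j$. Now fix $j$, and set
$$P_j=\sigma_{k+1}(T_j)+2\sigma_k(T_j),\qquad A=\delta\varepsilon_j^{-k}.$$
Choose $\eta'\in(0,1)$ with $(k+1)\eta'\int_DP_j\le m_0/3$. Then put
$$\eta=\frac{\eta'\varepsilon_j}{C_0+1},\qquad \nu=j+2+\frac{A\rho_0}{\eta}.$$
Since $dd^c\varphi_j\ge-(C_0+1)\omega$, we have
$$\eta\,dd^c\varphi_j\ge-\eta'T_j.\tag{3}$$

Fix a smooth convex function $\chi$ with $\chi(x)=0$ for $x\le-1$ and $\chi(x)=x$ for $x\ge1$. Define
$$\phi_j=\chi(\varphi_j+\nu)-\nu,\qquad e_j=2\varepsilon_j+C_0\big(1-\chi'(\varphi_j+\nu)\big).$$
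These functions are smooth, and $\varphi_j\le\phi_j\le0$. They satisfy (a) because $\nu\ge j$. From
$$\theta+dd^c\phi_j\ge\chi'\cdot(\theta+dd^c\varphi_j)+(1-\chi')\theta$$
we get $\beta_j\ge\varepsilon_j\omega$, which proves (b). On $\{\varphi_j>1-\nu\}$ we have $\beta_j=T_j$, so $\beta_j$ is closed there.

Let $\hat\beta=\beta_j+dd^c|\zeta|^2>0$. Since $dd^c\rho\ge dd^c|\zeta|^2$, formula (1) gives
$$\sigma_{k+1}(\hat\beta+A\,dd^c\rho)\ge\sigma_{k+1}(\hat\beta)+A\sigma_k(\beta_j)\ge\sigma_{k+1}(\hat\beta)+\delta .$$
Thus $A\rho$ is a subsolution; this is the purpose of the extra variable $\zeta$. By (Q2) there is $w\in C^\infty(\bar D)$ with
$$\alpha:=\hat\beta+dd^cw\in\Gamma_{k+1},\qquad\sigma_{k+1}(\alpha)=\sigma_{k+1}(\hat\beta)+\delta,\qquad w|_{\partial D}=0.\tag{4}$$
The function $0$ is a supersolution, so the maximum principle gives $A\rho\le w\le0$.

**Step 4: a uniform lower bound at one point.** Put $z=\rho-1+\eta\varphi_j$ and $G=\{w<z\}$. On $G$ we have $w<-1$ and $\eta\varphi_j>-A\rho_0$. By the choice of $\nu$,
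$$G\Subset O:=D\cap\{\varphi_j>1-\nu\}.$$
On $O$ the form $\hat\beta$ is closed, and (3) gives
$$\hat\beta+dd^cz\ge(1-\eta')(T_j+2dd^c|\zeta|^2)>0.$$
By (1) and (4), on $O$ we therefore have
$$\sigma_{k+1}(\hat\beta+dd^cz)\ge\big(1-(k+1)\eta'\big)P_j,\qquad\sigma_{k+1}(\alpha)=P_j-\sigma_k(T_j)+\delta .$$
Lemma 2.1(ii) yields
$$\int_G\sigma_k(T_j)\le\delta\operatorname{Vol}D+(k+1)\eta'\int_DP_j\le\tfrac23m_0 .$$
By (2), some point of $Y_j$ lies outside $G$. At that point,
$$w+\phi_j\ge z+\varphi_j\ge-\rho_0-1-2t_0.\tag{5}$$

**Step 5: uniform integral bounds.** All constants in this step are independent of $j$. With $\Delta=\operatorname{tr}dd^c$, we have $\sigma_1(\alpha)>0$ and
$$|\sigma_1(\alpha)-\Delta(w+\phi_j)|\le C.\tag{6}$$
Thus $w+\phi_j$ is nonpositive, has Laplacian at least $-C$, and satisfies (5) at a point of the fixed compact set $\bar B_0\times\bar{\mathbb D}$.

Since $D$ is connected, the mean value inequality along chains of balls bounds $w+\phi_j$ in $L^1_{\rm loc}(D)$. This bounds $w$, because $|w|\le|w+\phi_j|$. Testing (6) against a cutoff function also bounds $\sigma_1(\alpha)$ in $L^1_{\rm loc}(D)$.

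Lemma 2.1(i), with $N=n+1$ and $l=k+1$, gives $S_q(\alpha)\ge\delta/\sigma_1(\alpha)^k$. Hence
$$\int_{\Omega\times\mathbb D}\big(|w|+\log^+(1/S_q(\alpha))\big)\le C .$$
By Fubini's theorem, there is $\zeta_j\in\mathbb D$ such that the corresponding integral over $\Omega\times\{\zeta_j\}$ is bounded independently of $j$. Put $w_j=w(\cdot,\zeta_j)$. The restriction of $\alpha$ to this slice is $\beta_j+dd^cw_j$, and restriction does not decrease $S_q$. This proves (c). ∎

## 4. An $L^2$ existence theorem

Forms now take values in $F=E\otimes L$. Pointwise norms refer to the smooth metrics $\omega$, $h_E$ and $h_0$. Put
$$\kappa_j=\tfrac12e^{w_j},\qquad\lambda_j=\min(1,\kappa_js_j).$$
Proposition 3.1 gives
$$0<\lambda_j\le1,\qquad\int_\Omega|\log\lambda_j|\le C.\tag{7}$$

**Lemma 4.1.** *Let $\Phi$ be smooth and psh on $\Omega$, and let $c'<c$ be a regular value of $\psi$. On $M_{c'}$, take norms and adjoints with the weight $e^{-\phi_j-\Phi}$. Every $(n,q)$-form $v\in\ker\bar\partial\cap\operatorname{Dom}\bar\partial^*$ satisfies*
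$$\|\nabla''v\|^2+\|\lambda_j^{1/2}v\|^2\le4n\big(\|\bar\partial^*v\|^2+\|e_j^{1/2}v\|^2\big).$$

*Proof.* Drop the index $j$, and apply (Q3) with the additional weight $e^{-\kappa}$. Let $\iota$ be the pointwise adjoint of $\bar\partial w\wedge\cdot$. The new adjoint has the same domain and sends $v$ to $\bar\partial^*v+\kappa\,\iota v$.

The curvature of the line bundle factor is
$$(1-\kappa)\beta+\kappa(\beta+dd^cw)+\kappa\,i\partial w\wedge\bar\partial w+dd^c\Phi-e\omega .$$
So the curvature term in (Q3) is pointwise at least $(\kappa s-qe)|v|^2+\kappa|\iota v|^2$. Since $\kappa\le\frac12$,
$$|\bar\partial^*v+\kappa\,\iota v|^2\le2|\bar\partial^*v|^2+\kappa|\iota v|^2 .$$
The terms containing $\iota v$ cancel. The result follows from $\frac12\le e^{-\kappa}\le1$. ∎

We write $\mathbb B(y,r)$ for Euclidean balls.

**Lemma 4.2.** *Let $g=(g_1,\dots,g_p)$ generate a nonzero ideal sheaf $\mathcal I$ on a domain $U\subset\mathbb C^n$, and let $K\subset U$ be compact. There are $C,N$ such that*
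$$|H(y)|\le Cr^{-N}|g(y)|\sup_{\mathbb B(y,r)}|H|$$
*whenever $y\in K$, $0<r\le1$, $\mathbb B(y,r)\subset U$ and $H\in\mathcal I(\mathbb B(y,r))$.*

*Proof.* Let $\pi$ be a log resolution of $\mathcal I$ over a neighbourhood of $K$. Cover $\pi^{-1}(K)$ by finitely many polydiscs, each relatively compact in a chart on which the pulled-back ideal is generated by a monomial $z^a$. We may assume that $\pi$ is Lipschitz and $|z^a|\le C|g\circ\pi|$ on these charts.

Write $y=\pi(y')$. For a uniform $b>0$, the closed polydisc of radius $3br$ about $y'$ lies in one chart and maps into $\mathbb B(y,r)$. For each $i$, one of the circles about $y_i'$ of radius $br$ or $3br$ stays at distance at least $br$ from $0$. On the product of these circles, the holomorphic function $(H\circ\pi)/z^a$ is bounded by $(br)^{-|a|}\sup|H|$. The maximum principle gives the same bound at $y'$. ∎

The next lemma converts (7) into a local $L^2$ bound. For a geodesic ball $B=B(x,r)$, write $\tau B=B(x,\tau r)$.

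**Lemma 4.3.** *There are $r_0,\tau\in(0,1)$ and $C_1>0$ with the following property. Let $B=B(x,r)\Subset\Omega$ with $r\le r_0$. Suppose that $(n,q)$-forms $v_j$ on $B$ satisfy*
$$\int_B\big(|\nabla''v_j|^2+\lambda_j|v_j|^2\big)e^{-\phi_j}\le1,\qquad\sup_j\int_B|v_j|^2e^{-\phi_j}<\infty .$$
*Then for every $t$,*
$$\limsup_{j\to\infty}\int_{\tau B\cap\{\varphi>-t\}}|v_j|^2e^{-\phi_j}\le\exp(C_1r^{-2n}).$$

The bound depends neither on $t$ nor on the value of the supremum in the second hypothesis.

*Proof.* Cover $\bar\Omega$ by finitely many small charts. On each, we arrange that $V$ is holomorphically trivial and that $\mathcal I(h)$ is generated by a tuple $g$ with $\int|g|^2e^{-\varphi}<\infty$.

Choose $r_0$ and $\tau$ so that, in one of these charts,
$$\tau B\subset\mathbb B(x,r'),\qquad\mathbb B(x,4r')\subset B,$$
where $r'\le1$ is a fixed multiple of $r$, and $B$ lies in a fixed compact subset of the chart. Regard $v_j$ as a vector of functions, so that $\nabla''$ is the componentwise $\bar\partial$.

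By Proposition 3.1, $dd^c\phi_j\ge-C\omega$ uniformly. Apply (Q4) on $\mathbb B(x,4r')$ with the weight $\phi_j+C'|z|^2$. It gives a decomposition
$$v_j=y_j+H_j,\qquad H_j\text{ holomorphic},\qquad\int|y_j|^2e^{-\phi_j}\le C .$$
Since $\lambda_j\le1$ and $\phi_j\le C$, we have $\int\lambda_j|H_j|^2\le C$.

For $y\in\mathbb B(x,3r')$, let $\operatorname{Av}$ denote the average over $\mathbb B(y,r')$. Subharmonicity, Jensen's inequality and (7) give
$$\log|H_j(y)|^2\le\operatorname{Av}\log|H_j|^2\le\log\operatorname{Av}(\lambda_j|H_j|^2)+\operatorname{Av}|\log\lambda_j|\le Cr^{-2n}.$$

Pass to a subsequence realizing the upper limit in the statement. By Montel's theorem, we may assume that $H_j\to H$ locally uniformly on $\mathbb B(x,3r')$. The second hypothesis and Fatou's lemma give $\int|H|^2e^{-\varphi}<\infty$. So the components of $H$ belong to $\mathcal I(h)$, and Lemma 4.2 gives
$$\int_{\mathbb B(x,r')}|H|^2e^{-\varphi}\le Cr^{-2N}\exp(Cr^{-2n})\int|g|^2e^{-\varphi}\le\exp(C''r^{-2n}).$$

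On $\{\varphi>-t\}$ we have $e^{-\phi_j}\le e^{-\varphi}\le e^t$. Uniform convergence on $\mathbb B(x,r')$ therefore yields
$$\limsup_j\int_{\tau B\cap\{\varphi>-t\}}|H_j|^2e^{-\phi_j}\le\exp(C''r^{-2n}).$$
Adding the bound for $y_j$ finishes the proof. ∎

**Proposition 4.4.** *Let $f$ be a $\bar\partial$-closed $(n,q)$-form on $\Omega$ with $\|f\|_h^2:=\int_\Omega|f|^2e^{-\varphi}<\infty$. Let $\Phi$ be smooth, psh and bounded below on $\Omega$. Let $B_i\Subset\Omega$ be finitely or countably many balls of radii $r_i\le r_0$, such that $f=0$ outside $\bigcup\tau B_i$. Suppose that*
$$\Sigma:=2\sqrt n\sum_i\exp\Big(\tfrac12C_1r_i^{-2n}+\tfrac12\sup_{B_i}\Phi-\inf_{B_i}\Phi\Big)<\infty .$$
*Then $f=\bar\partial u$ on $\Omega$ for some $u$ with*
$$\int_\Omega|u|^2e^{-\varphi-\Phi}\le\Sigma^2\|f\|_h^2 .$$

*Proof.* Choose regular values $c_l\uparrow c$ such that $B_i\Subset\Omega_l:=M_{c_l}$ for $i\le l$. Put
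$$G_l=\{\varphi>-l\}\cap\bigcup_{i\le l}\tau B_i,\qquad G_l'=\{f\ne0\}\setminus G_l,\qquad\delta_l^2=\int_{G_l'}|f|^2e^{-\varphi-\Phi}.$$
Then $\mathbf 1_{G_l'}\to0$ almost everywhere, and $\delta_l\to0$.

**Step 1: an a priori estimate.** Fix $l$. Let $\langle\cdot,\cdot\rangle_j$ be the inner product on $\Omega_l$ with weight $e^{-\phi_j-\Phi}$. On $\mathcal H_j=\ker\bar\partial\cap\operatorname{Dom}\bar\partial^*$ define
$$\mathcal N_j(v)^2=\|\bar\partial^*v\|_j^2+\|a_{l,j}^{1/2}v\|_j^2,\qquad a_{l,j}=\frac1l+e_j+\mathbf 1_{G_l'} .$$

Let $v_j\in\mathcal H_j$ be any sequence with $\mathcal N_j(v_j)\le1$. For $i\le l$, Lemma 4.1 gives
$$\int_{B_i}\big(|\nabla''v_j|^2+\lambda_j|v_j|^2\big)e^{-\phi_j}\le4n\,e^{\sup_{B_i}\Phi}.$$
Also $\int_{B_i}|v_j|^2e^{-\phi_j}\le l\,e^{\sup_{B_i}\Phi}$. Hence Lemma 4.3 applies after rescaling.

By the Cauchy–Schwarz inequality and $\phi_j\ge\varphi$,
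$$|\langle v_j,f\rangle_j|\le\delta_l+\|f\|_h\sum_{i\le l}e^{-\inf_{B_i}\Phi}\Big(\int_{\tau B_i\cap\{\varphi>-l\}}|v_j|^2e^{-\phi_j}\Big)^{1/2}.$$
Thus $\limsup_j|\langle v_j,f\rangle_j|\le\delta_l+\Sigma\|f\|_h$. Since the sequence was arbitrary, there is $j=j(l)\ge l$ such that
$$|\langle v,f\rangle_j|\le A_l\,\mathcal N_j(v)\quad\text{for all }v\in\mathcal H_j,\qquad A_l:=\Sigma\|f\|_h+\delta_l+\frac1l.\tag{8}$$

**Step 2: approximate solutions.** Take $j=j(l)$ and write $a_l=a_{l,j(l)}$. These functions are uniformly bounded and tend to $0$ almost everywhere.

By (8) and the Riesz representation theorem, there are $u_l,g_l$ with $\|u_l\|_j^2+\|g_l\|_j^2\le A_l^2$ and
$$\langle v,f\rangle_j=\langle\bar\partial^*v,u_l\rangle_j+\langle v,a_l^{1/2}g_l\rangle_j\qquad(v\in\mathcal H_j).$$
Let $R_l$ be the orthogonal projection of $a_l^{1/2}g_l$ onto $\ker\bar\partial$. Then $\langle v,f-R_l\rangle_j=\langle\bar\partial^*v,u_l\rangle_j$ on $\mathcal H_j$. Both sides vanish on $(\ker\bar\partial)^\perp\subset\ker\bar\partial^*$, so the identity holds on all of $\operatorname{Dom}\bar\partial^*$. Therefore
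$$f=\bar\partial u_l+R_l\quad\text{on }\Omega_l .$$

**Step 3: the limit.** Put
$$p_l=\mathbf 1_{\Omega_l}e^{-(\phi_{j(l)}+\Phi)/2},\qquad p=e^{-(\varphi+\Phi)/2}.$$
Then $p_l\le p$ and $p_l\to p$ almost everywhere. Along a subsequence, the bounded sequences $p_lu_l$ and $p_lR_l$ converge weakly in $L^2(\Omega)$. Write their limits as $pu$ and $pR$. We have $\|pu\|_{L^2}\le\Sigma\|f\|_h$.

On each compact subset of $\Omega$, the functions $1/p_l$ are eventually uniformly bounded and converge almost everywhere to $1/p$. Hence $u_l\to u$ and $R_l\to R$ as distributions. It follows that $f=\bar\partial u+R$, and in particular $\bar\partial R=0$.

By dominated convergence, $p_lR\to pR$ and $a_l^{1/2}p_lR\to0$ strongly in $L^2$. Since $R|_{\Omega_l}\in\ker\bar\partial$,
$$\|pR\|_{L^2}^2=\lim_l\langle R_l,R\rangle_{j(l)}=\lim_l\langle g_l,a_l^{1/2}R\rangle_{j(l)}=0 .$$
So $f=\bar\partial u$. ∎

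## 5. Proof of Theorem A

### 5.1. Reduction to sublevel sets

Put $\mathcal F=\omega_X^{GR}(h)\otimes E\otimes L$ and fix a Hermitian metric on $X$. For $U\subset X$ open, let $\mathcal A^p(U)$ be the Fréchet space of $E\otimes L$-valued $(n,p)$-forms $f$ on $U_{\rm reg}$ such that $f$ and $\bar\partial f$ are square integrable for $h_E\otimes h$ over the regular part of each compact subset of $U$. Let $\mathcal Z^p(U)$ be the subspace of closed forms, and put $\mathcal A^{-1}=0$.

The complex $\mathcal A^\bullet$ is a fine resolution of $\mathcal F$ ([W, Theorem 1.1]; see [R] for smooth $h$). We recall why it is exact in positive degrees under our hypotheses. Take a small Stein neighbourhood embedded in a ball, on which the bundles are trivial. Remove the nowhere dense zero set of a holomorphic function vanishing on the singular locus. On the remaining Stein manifold, apply (Q4) with the metric $dd^c|z|^2$, adding $|z|^2$ to the weight. Then extend the equation to the regular locus.

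In particular, we may assume $q\le n$. It suffices to prove the following two statements for all $a<b<c$.

**(V)** Every $f\in\mathcal Z^q(X_b)$ is exact in $\mathcal A^\bullet(X_a)$.

**(A)** Every $s\in\mathcal Z^{q-1}(X_b)$ is a limit, in $L^2(X_a,h)$, of elements of $\mathcal Z^{q-1}(X_c)$.

Indeed, let $f\in\mathcal Z^q(X)$. By (V), it has a primitive on every sublevel set. Given a primitive $u_l$ on $X_{l+1}$, choose a primitive $u'$ on $X_{l+2}$. By (A), there is $s\in\mathcal Z^{q-1}(X_{l+2})$ with
$$\|u'-u_l-s\|_{L^2(X_l,h)}\le2^{-l}.$$
Put $u_{l+1}=u'-s$. The sequence $(u_l)$ converges locally in $L^2$ to a global primitive of $f$.

### 5.2. Kähler manifolds

Suppose $X=M$ is a Kähler manifold. A sublevel set meets only finitely many components, so we may assume that $M$ is connected.

*Proof of (V).* Take $\Omega=M_a$, so that $\|f\|_h<\infty$. Put $d=a-\psi$ and
$$\Phi=d^{-(2n+1)}.$$
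This function is positive and psh on $\Omega$.

Since $\psi$ is Lipschitz near $\bar\Omega$, there is $\epsilon>0$ such that each ball $B_x=B(x,\epsilon d(x))$, $x\in\Omega$, is relatively compact in $\Omega$, has radius at most $r_0$, and satisfies $\sup_{B_x}\Phi\le\frac32\inf_{B_x}\Phi$. Then
$$\tfrac12\sup_{B_x}\Phi-\inf_{B_x}\Phi\le-\tfrac16\Phi(x).$$

Using a maximal separated subset, cover each shell $\{2^{-l-1}<d\le2^{-l}\}$ by $O(2^{2nl})$ balls $\tau B_x$ centred in that shell. The shells are empty for $l$ below some $l_0$. For the resulting cover of $\Omega$,
$$\Sigma\le C\sum_{l\ge l_0}2^{2nl}\exp\Big(C\,2^{2nl}-\tfrac16\,2^{(2n+1)l}\Big)<\infty .$$
Proposition 4.4 gives a primitive of $f$. It lies in $\mathcal A^{q-1}(M_a)$ because $\Phi$ is locally bounded.

*Proof of (A).* Take $\Omega=M_c$. Choose a smooth function $\xi$ with compact support in $M_b$ that equals $1$ near $\{\psi\le a\}$. Then $f=\bar\partial(\xi s)$ has compact support in $\{a<\psi<b\}$.

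Cover this support by finitely many balls $\tau B_i$, where $B_i\Subset\{a<\psi<b\}$ has radius at most $r_0$ and
$$\sup_{B_i}(\psi-a)\le\tfrac32\inf_{B_i}(\psi-a).$$
Apply Proposition 4.4 with $\Phi_t=t(\psi-a)$, $t>0$. Since $C_1$ does not depend on $\Phi$, the corresponding sums $\Sigma_t$ tend to $0$ as $t\to\infty$.

As $\Phi_t\le0$ on $M_a$, the solutions $u_t$ tend to $0$ in $L^2(M_a,h)$. So the forms $\xi s-u_t\in\mathcal Z^{q-1}(M_c)$ converge to $s$ there.

This proves (V), (A) and Theorem A for Kähler manifolds.

### 5.3. The general case

Fix $a<b<c$.

**Choice of a modification.** There is $c^*>c$ such that $\langle T_h^k\rangle\ne0$ on every irreducible component of $X_{c^*}$ that meets $X_c$. To see this, consider the preimage of $\{\psi\le c\}$ in the normalization of $X$. It is compact, so it meets finitely many connected components. In each of these, enclose it in a connected compact set that also contains a ball on which $\langle T_h^k\rangle\neq0$. Take $c^*$ larger than $c$ and than the maximum of $\psi$ on these sets.

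By (K), choose a proper modification $\mu:M\to X_{c^*}$ with $M$ Kähler. The function $1/(c^*-\psi\circ\mu)$ is a smooth psh exhaustion of $M$. Its sublevel sets are the sets $M_t:=\mu^{-1}(X_t)$, $t<c^*$.

The weights of $\mu^*h$ are psh off an analytic set and locally bounded above, so they extend to psh functions. The curvature hypothesis on $E$ passes to $\mu^*E$ by continuity. Hence §5.2 applies to every component of $M$ that meets $M_c$.

**Comparison of the complexes.** Put $\mathcal G=K_M\otimes\mathcal I(\mu^*h)\otimes\mu^*(E\otimes L)$. Change of variables and the extension of $L^2$ holomorphic $n$-forms across analytic sets give $\mu_*\mathcal G=\mathcal F$.

Moreover, $R^p\mu_*\mathcal G=0$ for $p>0$. Indeed, let $U\subset X_{c^*}$ be a small open set, embedded as a closed subspace of a ball, on which the bundles are trivial. Then $\mu^{-1}(U)$ is weakly pseudoconvex and Kähler. Give $E$ a flat metric and replace $h$ by $he^{-|z|^2}$. This leaves $\mathcal G$ unchanged, and §5.2 with $k=n$ gives $H^p(\mu^{-1}(U),\mathcal G)=0$.

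For an $(n,p)$-form, the density $|f|^2_\omega\, dV_\omega$ does not increase when $\omega$ increases. The pullback of the metric of $X$ is locally dominated by a multiple of the metric of $M$. Together with the extension statement in (Q4), this shows that pullback defines continuous maps of complexes
$$\mu^*:\mathcal A^\bullet(X_t)\longrightarrow\mathcal A^\bullet(M_t),\qquad t<c^*.\tag{9}$$
They come from a morphism between two fine resolutions of $\mathcal F$, so they induce isomorphisms on cohomology. Thus (V) on $M$ implies (V) on $X$.

**Transfer of (A).** Let $s\in\mathcal Z^{q-1}(X_b)$ and choose $a'\in(a,b)$. By (A) on $M$, there are $\tilde s_l\in\mathcal Z^{q-1}(M_c)$ converging to $\mu^*s$ in $\mathcal Z^{q-1}(M_{a'})$. By (9), each $\tilde s_l$ is cohomologous to $\mu^*s_l$ for some $s_l\in\mathcal Z^{q-1}(X_c)$.

The continuous map of Fréchet spaces
$$\mathcal Z^{q-1}(X_{a'})\oplus\mathcal A^{q-2}(M_{a'})\longrightarrow\mathcal Z^{q-1}(M_{a'}),\qquad(r,y)\longmapsto\mu^*r+\bar\partial y,$$
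is surjective, and hence open. So there are $r_l\to0$ in $\mathcal Z^{q-1}(X_{a'})$ such that $\mu^*r_l$ is cohomologous to $\tilde s_l-\mu^*s$. Since (9) is injective on cohomology,
$$s_l-s-r_l=\bar\partial x_l\quad\text{on }X_{a'}$$
for some $x_l\in\mathcal A^{q-2}(X_{a'})$.

Take a cutoff $\xi$ with compact support in $X_{a'}$ that equals $1$ near $\{\psi\le a\}$. The forms $s_l-\bar\partial(\xi x_l)$ belong to $\mathcal Z^{q-1}(X_c)$ and equal $s+r_l$ on $X_a$. This proves (A), and completes the proof of Theorem A. ∎

## 6. Condition (K) and the corollaries

The following is the argument of [DP, Theorem 3.4], carried out on relatively compact sets as in [W].

**Lemma 6.1.** *Condition (K) holds if $X$ is Kähler, or if some line bundle on $X$ has a strictly positive singular metric.*

*Proof.* Fix $U\Subset X$. We work over a relatively compact neighbourhood of $\bar U$, which we shrink finitely many times.

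We use a standard property of blow-ups. If $\pi$ is a finite composition of blow-ups and $\omega_0$ is a Hermitian metric on its target, then over a relatively compact set there is a smooth closed form $\gamma$ with $\pi^*\omega_0+\gamma>0$. One takes a small multiple of a suitable curvature form of a relatively ample line bundle.

Let $S$ be the Kähler form or the strictly positive curvature current, and let $\pi:Y\to X$ be a resolution by blow-ups over our neighbourhood. For suitable $\gamma$, the closed current $\pi^*S+\gamma$ dominates a Hermitian metric. In the Kähler case it is smooth, and we are done.

Otherwise, (Q1) gives a closed current $S_1$ with analytic singularities that dominates a Hermitian metric $\omega_Y$. Principalize its ideal by blow-ups $\pi':M\to Y$. Removing the divisorial part of $\pi'^*S_1$ leaves a closed current $S_2\ge\pi'^*\omega_Y$ with locally bounded potentials. For a suitable smooth closed form $\gamma'$, the current $S_2+\gamma'$ dominates a Hermitian metric on $M$.

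Apply (Q1) once more. The approximating potentials dominate a locally bounded function, so they have no poles and are smooth. They give a Kähler form on the preimage of $U$. ∎

Corollary B follows from Lemma 6.1 and Theorem A with $k=n$. Corollary C is the case of Theorem A in which $X$ and $h$ are smooth and $E$ is trivial.

## 7. Sharpness

**The range of degrees is optimal.** Let $X=A\times\mathbb C^k$, where $A$ is a compact torus of dimension $n-k$. Give the trivial bundle the weight $|z|^2$, $z\in\mathbb C^k$. The curvature has rank $k$, and $H^{n-k}(X,K_X)\ne0$.

**Divisorial curvature cannot be counted.** On $\mathbb P^n$, give $\mathcal O(1)$ the singular metric defined by a hyperplane. Its curvature is nonzero, but $K\otimes\mathcal O(1)\otimes\mathcal I(h)\cong K$ has nonzero $H^n$.

**Condition (K) cannot be omitted.** We use a classical family of tori of Blanchard type. Over $\mathbb P^3$, let $W$ be the subbundle of the trivial bundle $\Lambda^2\mathbb C^4$ with fibres $W_\ell=\ell\wedge\mathbb C^4$. Then $W^*\cong\Omega^1_{\mathbb P^3}(2)$, and each $W_\ell$ is isotropic for the wedge pairing.

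Choose a real form of $\Lambda^2\mathbb C^4$ on which this pairing is definite, and a lattice $\Gamma$ in it. The real form meets each $W_\ell$ only in $0$. Hence
$$f:X=(\Lambda^2\mathbb C^4/W)/\Gamma\longrightarrow\mathbb P^3$$
is a compact family of three-dimensional tori, with $R^1f_*\mathcal O_X\cong W^*$.

The bundle $L=f^*\mathcal O(2)$ has semipositive curvature of rank $3$. In the Leray spectral sequence of $L^{-1}$,
$$E_2^{1,1}=H^1(\mathbb P^3,\Omega^1)=\mathbb C,\qquad E_2^{3,0}=H^3(\mathbb P^3,\mathcal O(-2))=0 .$$
Thus $H^2(X,L^{-1})\ne0$. By Serre duality $H^4(X,K_X\otimes L)\neq0$, although $4>n-k=3$.

This example has $k<n$. I do not know whether (K) is automatic on noncompact $X$ when $k=n$.
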